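\documentclass[prb]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{How many rivers of space does a black hole have?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the river model, space is represented by a continuum of freely moving particles. The known rivers were obtained by prescribing initial conditions, a symmetry, or a separable Hamilton--Jacobi function. In this work we ask which rivers are possible when none of these is prescribed. We require only that the particles fill the exterior of a non-extremal Kerr--Newman--(anti-)de Sitter black hole with a locally Lipschitz velocity field, and that they have been there for an infinite proper time. The flow may depend on time and may have vorticity. We prove that for a positive cosmological constant there is exactly one river if the black hole does not rotate, and that there are exactly two, mirror images of each other, if it does. Thus the river is forced to be steady, axisymmetric and irrotational, and around a rotating black hole it cannot share the equatorial symmetry of the spacetime. For a negative cosmological constant there is no river. For a vanishing cosmological constant there is an infinite-dimensional family, even among steady rivers at rest at infinity. We also calculate the physical velocity field for a positive cosmological constant, follow it through both horizons, and recover the Schwarzschild and de Sitter rivers as limits.
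\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

Anyone who is told that space flows into a black hole like a river may reasonably ask: Which river? Infinitely many free particles can pass through each event, and the metric does not obviously favor any of them. If the picture is to say something about the black hole, we should know how much of it has been put in by hand.

Hamilton and Lisle~\cite{Hamilton} based their river model on the Gullstrand--Painlev\'e coordinates and on Doran's extension of them to rotating black holes~\cite{Doran}. Braeck and Gr\o n~\cite{Braeck} defined space as a family of free reference particles with given initial conditions. They released the particles from rest at infinity in the Schwarzschild spacetime, and from rest at the origin in the de Sitter spacetime. In both cases the measured speed of the river tends to that of light at the horizon. Inertial dragging was left for later work, and they did not treat a mass and a cosmological constant $\Lambda$ together.

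Other flows have been found by the same kind of prescription. Martel and Poisson~\cite{Martel} let the radially falling particles have a velocity at infinity. Lin and Soo~\cite{Lin} and Faraoni and Vachon~\cite{Faraoni} discussed the failure of the radial construction for $\Lambda<0$. The work closest to ours comes from scalar--tensor gravity. Charmousis, Crisostomi, Gregory and Stergioulas~\cite{Charmousis} examined the separable solutions of the Hamilton--Jacobi equation in the Kerr--de Sitter spacetime. They found solutions which are regular at both future horizons, and they noticed that these distinguish north from south. Takahashi and Motohashi~\cite{Takahashi} included electric charge. They showed that, within the separable class, there is no regular timelike solution for $\Lambda<0$ and no dependence on latitude for $\Lambda=0$. A separable solution is steady, axisymmetric and irrotational from the outset, and all its particles have the same constants of motion. These results therefore leave open what other rivers there may be.

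Here we shall make none of these assumptions. Let $D$ be the region outside the black hole and, for $\Lambda>0$, inside the cosmological horizon. By a \emph{river} we mean a locally Lipschitz, future-directed, unit timelike vector field $\mathbf u$ on $D$ whose integral curves, the \emph{streamlines}, are geodesics which extend within $D$ to arbitrarily large negative proper time. The Lipschitz condition ensures that streamlines do not cross. The last condition says that the particles have not emerged from a white hole or from a past cosmological horizon. Nothing is assumed about the behavior of $\mathbf u$ at the horizons. We shall prove the following.

\medskip\noindent\textbf{Theorem.} \emph{Consider a non-extremal Kerr--Newman--(anti-)de Sitter black hole with rotation parameter $a$, as specified in Sec.~\ref{subsec:free}.}
\begin{enumerate}
\item[(i)] \emph{If $\Lambda>0$, there is exactly one river for $a=0$, and there are exactly two for $a\neq0$. They are given by Eqs.~(\ref{eq:rivervel}) and (\ref{eq:T}). For $a\ne0$ the reflection in the equatorial plane interchanges them.}
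\item[(ii)] \emph{If $\Lambda<0$, there is no river.}
\item[(iii)] \emph{If $\Lambda=0$, every smooth one-form on the sphere with sufficiently small $C^1$ norm determines a smooth steady river which is at rest at infinity. Different one-forms give different rivers.}
\end{enumerate}

The flows in (i) are those of Refs.~\cite{Charmousis,Takahashi}. What is new is that there are no others. A simple precedent is the flat de Sitter universe, where the comoving particles are the only free massive particles with an infinite past~\cite{BGV}. Outside a black hole the situation is less simple, because there are continuous families of geodesics with an infinite past, and we must show that almost none of them can be part of a river. The mechanism is related to the caustics which light rays meet on successive half-orbits around a black hole~\cite{Bozza}. We need it for massive particles and for arbitrary bundles, including twisting ones, which the Raychaudhuri equation does not force to focus.

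In Sec.~\ref{sec:dS} we prove (i), calculate the physical velocity of the river and consider its effect upon light and particles. In Secs.~\ref{sec:AdS} and \ref{sec:flat} we prove (ii) and (iii). An elementary fact about series with logarithms is placed in the Appendix.

\section{The river of space in the Kerr--Newman--de Sitter spacetime\label{sec:dS}}

Our plan is to follow backwards in time those streamlines which eventually reach a horizon. They must approach an orbit of constant radius. If this orbit oscillates about the equatorial plane, neighboring streamlines are focused. This leaves only one possible set of constants of motion, and the river is then determined by continuity. With Sec.~\ref{sec:AdS} in mind, we allow both signs of $\Lambda$ until further notice.

\subsection{Coordinate velocity of a freely moving particle\label{subsec:free}}

We put $G=c=1$ and $\lambda=\Lambda/3$. The line element is
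\begin{equation}
ds^2=-\frac{\Delta}{\rho^2}\left(dt-\frac{a\sin^2\theta}{\Xi}d\phi\right)^2+\frac{\rho^2}{\Delta}dr^2+\frac{\rho^2}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\left(a\,dt-\frac{r^2+a^2}{\Xi}d\phi\right)^2,
\label{eq:metric}
\end{equation}
where $\rho^2=r^2+a^2\cos^2\theta$, $\Delta_\theta=1+\lambda a^2\cos^2\theta$, $\Xi=1+\lambda a^2$ and
\begin{equation}
\Delta=(r^2+a^2)(1-\lambda r^2)-m(r),\qquad m(r)=2Mr-q^2 .
\end{equation}
Here $M>0$ is the mass parameter and $q$ is the charge parameter, and we assume $\Xi>0$. For $\lambda>0$ we assume that $\Delta$ is positive between two simple zeros $0<r_+<r_c$. For $\lambda\le0$ we assume that its largest zero $r_+$ is positive and simple, and we put $r_c=\infty$. The region $D$ is $\mathbb R\times(r_+,r_c)\times S^2$, and the vector $(r^2+a^2)\partial_t+a\Xi\,\partial_\phi$ is future-directed there.

Note that
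\begin{equation}
m(r)>0\quad\mbox{for } r\ge r_+ .
\label{eq:mpos}
\end{equation}
Indeed, $m$ is increasing and $m(r_+)=(r_+^2+a^2)(1-\lambda r_+^2)$, while $\lambda r_+^2\ge1$ would give $\Delta'(r_+)<0$.

A neutral particle of unit mass has the constants of motion $E=-p_t$ and $L=\Xi p_\phi$, together with Carter's constant~\cite{Carter}
\begin{equation}
K=\Delta_\theta p_\theta^2+\frac{(L-aE\sin^2\theta)^2}{\Delta_\theta\sin^2\theta}+a^2\cos^2\theta .
\label{eq:K}
\end{equation}
Since $\Xi-\Delta_\theta=\lambda a^2\sin^2\theta$, this is a smooth function of $E$ and of the point of the cotangent bundle $T^*S^2$, also over the poles. We use Mino's parameter $\sigma$~\cite{Mino}, which is related to the proper time by $d\tau=\rho^2d\sigma$. Dots denote derivatives with respect to $\sigma$, and primes denote derivatives of a function with respect to its argument. The motion is generated by the Hamiltonian
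\begin{equation}
\tfrac12\rho^2\left(g^{\mu\nu}p_\mu p_\nu+1\right)=\tfrac12\left(\Delta p_r^2-P^2/\Delta+r^2\right)+\tfrac12K,\qquad P=E(r^2+a^2)-aL,
\end{equation}
on its zero level. For future-directed motion in $D$ we have $P>0$. With $z=\cos\theta$ the equations of motion are
\begin{align}
\dot r^2&=R(r), & \ddot r&=\tfrac12R'(r), & R(r)&=P^2-\Delta\,(r^2+K),\label{eq:R}\\
\dot z^2&=X(z^2), & \ddot z&=zX'(z^2), & X(y)&=Y(y)-\left[L-aE(1-y)\right]^2,\label{eq:X}
\end{align}
where $Y(y)=(1-y)(1+\lambda a^2y)(K-a^2y)$. Furthermore $t=t_r+t_\theta$ and $\phi=\phi_r+\phi_\theta$, with
\begin{equation}
\dot t_r=\frac{(r^2+a^2)P}{\Delta},\quad
\dot\phi_r=\frac{\Xi aP}{\Delta},\quad
\dot t_\theta=\frac{a(L-aE\sin^2\theta)}{\Delta_\theta},\quad
\dot\phi_\theta=\frac{\Xi(L-aE\sin^2\theta)}{\Delta_\theta\sin^2\theta}.
\label{eq:tphi}
\end{equation}
The variables $(t_\theta,\phi_\theta,\theta,p_\theta,E,L)$ form a closed system with Hamiltonian $K/2$, which we call the angular system. Its solutions exist for all $\sigma$, because $K$ bounds the momentum on the sphere. A geodesic can therefore be continued in $D$ as long as $r_+<r<r_c$.

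For $\lambda\ne0$ the radius is bounded along each geodesic, since either $r<r_c<\infty$ or $R\to-\infty$ as $r\to\infty$. Finite intervals of $\sigma$ then correspond to finite intervals of $\tau$. In a river, $E$, $L$ and $K$ are continuous functions on $D$ which are constant along each streamline.

\subsection{The past of the streamlines which reach a horizon\label{subsec:past}}

Let $\lambda\neq0$. We first show that some streamlines must leave $D$. Put $W=\sqrt{r^2+K}$, and let $C$ denote constants which depend only on the spacetime. Equation~(\ref{eq:K}) gives $|L-aE\sin^2\theta|\le C\sqrt K$ at any latitude which the geodesic visits. Since
\[
P=E(r^2+a^2\cos^2\theta)-a(L-aE\sin^2\theta),
\]
we have $|E|r^2\le|P|+CW$ for every $r$. At a zero of $R$ near a horizon, $|P|=W\sqrt\Delta$, and hence $|E|\le CW$. At such a zero,
\begin{equation}
R'=4ErP-2r\Delta-\Delta'W^2=-W^2\left[\Delta'+O(\sqrt\Delta)\right],
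\end{equation}
uniformly over all timelike geodesics. Thus there is an $\eta>0$ such that $R'<0$ at every zero of $R$ in $[r_+,r_++\eta]$.

Consider a geodesic through a point with $r<r_++\eta$. If $R$ had a zero in $[r_+,r)$, it would be negative just above it. Since $R(r)\geq0$, there would be a next zero, with $R'\ge0$, which is impossible. As $R(r_+)=P^2\geq0$, it follows that $R>0$ on $[r_+,r)$. The geodesic therefore reaches $r_+$ at a finite $\sigma$, in the future or in the past. For a streamline it must be in the future. For $\lambda>0$ the same argument applies in a collar $r_c-\eta<r<r_c$.

Let $U$ be the set of events whose streamline reaches a horizon at a finite future $\sigma$. These are the events whose streamline enters one of the open collars, so $U$ is open.

Now follow a streamline of $U$ backwards from its horizon. The radius changes monotonically towards the first zero $r_s$ of $R$. Such a zero exists in $(r_+,r_c)$. For $\lambda<0$ this is because $R\to-\infty$, and for $\lambda>0$ the streamline would otherwise reach the other horizon in a finite past time. If $r_s$ were a simple zero, the streamline would turn there and reach its own horizon in a finite past time. We have thus obtained:

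\medskip\noindent(P1) \emph{For $\lambda\ne0$ the set $U$ is open and contains a collar of each horizon. Along every streamline of $U$ we have $\dot r\ne0$, and as $\sigma\to-\infty$ the radius tends to a multiple zero $r_s\in(r_+,r_c)$ of $R$. The function $R$ is positive on one side of $r_s$.}

\subsection{The latitudinal motion of these streamlines\label{subsec:lat}}

We call a geodesic \emph{oscillating} if $z^2\le y_1$ along it for some $y_1\in[0,1]$ such that
\begin{equation}
X(y_1)=0,\qquad X'(y_1)<0,\qquad X>0\ \mbox{ on }[0,y_1).
\label{eq:osc}
\end{equation}
For $y_1>0$ the particle swings periodically between $z=\pm\sqrt{y_1}$, passing over the poles if $y_1=1$. For $y_1=0$ it moves in the equatorial plane, and small displacements from this plane oscillate harmonically.

In the Kerr spacetime it is well known that bound orbits cannot be confined to one side of the equator~\cite{Wilkins}. We need a statement of this kind for $\lambda\ne0$. The radial and latitudinal motions are linked by the cubic polynomial
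\begin{equation}
F(w)=(Ew+a^2E-aL)^2-(w+K)(w+a^2)(1-\lambda w),
\end{equation}
whose leading coefficient is $\lambda$. Direct substitution gives
\begin{equation}
R(r)=F(r^2)+m(r)(r^2+K),\qquad F(-a^2y)=-a^2X(y).
\label{eq:link}
\end{equation}
For a streamline of $U$ we have $R(r_s)=0$, so by Eq.~(\ref{eq:mpos}),
\begin{equation}
F(r_s^2)<0,\qquad F(-a^2)=a^2L^2\ge0,\qquad F(-K)\ge0 .
\label{eq:signs}
\end{equation}

Suppose first that $a\ne0$. By Eq.~(\ref{eq:K}) the motion is confined to $z^2\le y_*=\min(1,K/a^2)$. We have $Y(y_*)=0$, so $X(y_*)\le0$, whereas $X\geq0$ along the motion. Hence $X$ has a zero in $[0,y_*]$.

If it has exactly one zero $y_1$ there, counted with multiplicity, then $X'(y_1)<0$. For $y_1<y_*$ this follows from $X(y_*)<0$. For $y_1=y_*$ the square in Eq.~(\ref{eq:X}) vanishes at $y_*$, so $X'(y_*)=Y'(y_*)\le0$, and equality is excluded because the zero is simple. The streamline is then oscillating. If $a=0$ and $K>0$, we have $X=K(1-y)-L^2$, and the streamline is again oscillating.

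Two cases remain. Either $a\ne0$ and $X$ has at least two zeros in $[0,y_*]$, or $a=K=0$, in which case $L=0$ and $F=w^2(E^2-1+\lambda w)$. In both cases
\begin{equation}
F(w)=\lambda(w-w_1)(w-w_2)(w-w_3),\qquad \max(-a^2,-K)\le w_1\le w_2\le0,
\label{eq:factor}
\end{equation}
with $w_3$ real.

Now let $\lambda>0$. The first inequality in (\ref{eq:signs}) gives $w_3>r_s^2$, so $F<0$ for $w<w_1$. The other two inequalities then give $-a^2\ge w_1$ and $-K\ge w_1$. Comparing with (\ref{eq:factor}), we find $w_1=-a^2=-K$. For $a\ne0$ the equation $F(-a^2)=0$ gives $L=0$. Hence:

\medskip\noindent(P2) \emph{For $\lambda>0$ every streamline of $U$ is either oscillating or has $L=0$ and $K=a^2$.}

\subsection{The focusing of neighboring streamlines\label{subsec:focus}}

Let $\lambda\ne0$, and consider an oscillating geodesic $x^\mu(\sigma)$ whose radial motion is as described in (P1). Take \emph{any} three first-order variations $\delta_1,\delta_2,\delta_3$ of it through timelike geodesics of unit mass, at fixed $\sigma$. The volume of this infinitesimal bundle is measured by
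\begin{equation}
J(\sigma)=\epsilon_{\mu\nu\alpha\beta}\,\dot x^\mu\,\delta_1x^\nu\,\delta_2x^\alpha\,\delta_3x^\beta ,
\label{eq:J}
\end{equation}
where $\epsilon$ is the volume form of $D$. Varying at fixed proper time instead would add multiples of $\dot x$ to the $\delta_ix$, and would not change $J$. We shall show that $J$ vanishes at arbitrarily early times. The idea is that each half-oscillation reverses the north--south direction of the bundle, while nothing in the radial motion can alternate so as to make up for this.

We begin with the angular system, whose state we denote by $\xi$ and whose flow we denote by $\psi_\sigma$. Suppose that $y_1>0$. The particle crosses the equator at times $\sigma_j=\sigma_0-j\Pi$, $j=0,1,2,\ldots$, where $\Pi$ is half the period of $z$, and $\dot\theta$ alternates in sign at these times. Thus $\xi(\sigma_1)=S\xi(\sigma_0)$, where $S$ is the equatorial reflection combined with fixed translations of $t_\theta$ and $\phi_\theta$. The map $S$ commutes with the flow. If $A$ is the derivative of $S^{-1}\psi_{-\Pi}$ at its fixed point $\xi(\sigma_0)$, then
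\begin{equation}
\delta\xi(\sigma_j)=(dS)^jA^j\,\delta\xi(\sigma_0).
\end{equation}
The matrix $dS$ changes the signs of $\delta\theta$ and $\delta p_\theta$ and leaves the other components unchanged.

The map $A$ fixes the three vectors $\partial/\partial t_\theta$, $\partial/\partial\phi_\theta$ and $\dot\xi$. It also preserves the three covectors $dE$, $dL$ and $dK$. Both triples are linearly independent, because $\partial K/\partial p_\theta=2\dot\theta\ne0$, and each of the covectors annihilates each of the vectors. Since the space is six-dimensional, the common kernel of the covectors is the span of the vectors. Now $A-1$ maps into this kernel and vanishes on this span. Hence $(A-1)^2=0$ and $A^j=1+j(A-1)$. It follows that, at $\sigma=\sigma_j$, the quantities
\begin{equation}
\dot t_\theta,\quad \dot\phi_\theta,\quad(-1)^j\dot\theta,\quad \delta t_\theta,\quad\delta\phi_\theta,\quad(-1)^j\delta\theta
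\label{eq:affine}
\end{equation}
are polynomials in $\sigma_j$ of degree at most one.

The same is true for $y_1=0$, with any $\sigma_0$ and with $\Pi=\pi/\sqrt{-X'(0)}$. In that case $z\equiv0$ and $\delta\ddot z=X'(0)\,\delta z$. Moreover $\delta\dot t_\theta$ and $\delta\dot\phi_\theta$ are constant, because the rates in Eq.~(\ref{eq:tphi}) are even in $z$.

Next we turn to the radial motion. We use $s=|r-r_s|^{1/2}$ as a parameter, which tends monotonically to zero as $\sigma\to-\infty$. Let $\mathcal C$ be the class of real functions of small $s>0$ of the form
\begin{equation}
\sum_{k=0}^{n}f_k(s)(\ln s)^k,
\label{eq:class}
\end{equation}
where each $f_k$ is a convergent Laurent series with finitely many negative powers. This class is closed under sums and products. It is shown in the Appendix that it is closed under integration, and that each of its members either vanishes identically or has a constant sign for small $s$.

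Whatever the order of the zero $r_s$, the velocity $\dot r=\pm\sqrt R$ is a power of $s$ times a non-vanishing analytic function of $s$. Hence $\dot r$, $1/\dot r$ and $d\sigma/ds$ belong to $\mathcal C$. Integration with respect to $\sigma$ therefore preserves $\mathcal C$, and in particular $\sigma\in\mathcal C$. Varying Eq.~(\ref{eq:R}) gives
\begin{equation}
\frac{d}{d\sigma}\left(\frac{\delta r}{\dot r}\right)=\frac1{2R}\left(\frac{\partial R}{\partial E}\delta E+\frac{\partial R}{\partial L}\delta L+\frac{\partial R}{\partial K}\delta K\right),
\end{equation}
so $\delta r\in\mathcal C$. The rates $\dot t_r$ and $\dot\phi_r$ are analytic functions of $(r,E,L)$ near $r=r_s$, because $\Delta(r_s)>0$. They and their variations belong to $\mathcal C$, and so do $\delta t_r$ and $\delta\phi_r$.

We can now evaluate $J$ at $\sigma_j$. The particle is then on the equator, where the coordinates are regular, and $J$ is $r^2/\Xi$ times the determinant of the coordinate components in Eq.~(\ref{eq:J}). Multiply the $\theta$ components by $(-1)^j$. By the results above, each entry of the matrix is then the value at $s(\sigma_j)$ of a member of $\mathcal C$ which does not depend on $j$. Accordingly,
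\begin{equation}
J(\sigma_j)=(-1)^j\,\Gamma\big(s(\sigma_j)\big),\qquad \Gamma\in\mathcal C,
\end{equation}
for all large $j$. If $\Gamma$ vanishes identically, then $J(\sigma_j)=0$. Otherwise $J$ changes sign between $\sigma_{j+1}$ and $\sigma_j$ for all large $j$. In either case $J$ has zeros at arbitrarily early times.

This cannot happen in a river. Let $\Phi_\tau$ be the flow of $\mathbf u$, which for $\tau\le0$ is defined on all of $D$ and is given by $\Phi_\tau(x)=\exp_x(\tau\mathbf u(x))$. If $\mathbf u$ is differentiable at $x$, so is $\Phi_\tau$. Its derivative is invertible, because $\Phi_\tau$ has the locally Lipschitz inverse $\Phi_{-\tau}$. Complete $\mathbf u(x)$ to a basis by three vectors. The derivative of $\Phi_\tau$ carries $\mathbf u(x)$ into the tangent of the streamline, and it carries the other three vectors into variations of the kind considered above. For these variations $J$ never vanishes in the past. We conclude:

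\medskip\noindent(P3) \emph{For $\lambda\ne0$, a streamline through a point of $U$ where $\mathbf u$ is differentiable is not oscillating.}

\medskip\noindent By Rademacher's theorem a locally Lipschitz field is differentiable almost everywhere, so these points are dense in $U$.

\subsection{Coordinate velocity of the river of space\label{subsec:river}}

For the rest of Sec.~\ref{sec:dS} we take $\lambda>0$. From (P2), (P3) and continuity, $L=0$ and $K=a^2$ throughout $U$. Equations~(\ref{eq:K}) and (\ref{eq:R}) then reduce to
\begin{equation}
\dot r^2=(r^2+a^2)^2\left(E^2-V\right),\qquad\dot\theta^2=a^2\sin^2\theta\,(\Delta_\theta-E^2),\qquad V(r)=\frac{\Delta}{r^2+a^2}.
\label{eq:reduced}
\end{equation}
The derivative of $V$ is
\begin{equation}
V'=-\frac{2\left[\lambda r^5+2\lambda a^2r^3-Mr^2+(\lambda a^4+q^2)r+Ma^2\right]}{(r^2+a^2)^2}.
\end{equation}
By Descartes' rule of signs it has at most two positive zeros, counted with multiplicity. Since $V'(r_+)>0>V'(r_c)$, exactly one of them lies between the horizons. We call it $r_0$. It is a non-degenerate maximum of $V$. There is no zero beyond $r_0$, for $V'$ is negative at large $r$ and further zeros would come in pairs. We define
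\begin{equation}
E_0=\sqrt{V(r_0)},\qquad b(r)=\mathrm{sgn}(r-r_0)\sqrt{1-V(r)/E_0^2}\,.
\label{eq:b}
\end{equation}
The function $b$ is analytic at $r_0$, and $0<E_0<1$ by Eq.~(\ref{eq:mpos}).

According to (P1), every streamline of $U$ moves away from a multiple zero of $E^2-V$. This zero can only be $r_0$. Since $P>0$, it follows that $E=E_0$ and $\dot r=E_0(r^2+a^2)b(r)$ in $U$.

By continuity the same values of $E$, $L$, $K$ and $\dot r$ hold at any limit point of $U$ in $D$. If such a point has $r\ne r_0$, its streamline moves monotonically to a horizon, so the point belongs to $U$. Thus $U$ is both open and closed in each of the connected regions $r<r_0$ and $r>r_0$. It meets both of them, by (P1), and therefore it contains both. These regions are dense in $D$, so the stated values hold everywhere.

It remains to determine the sign of $\dot\theta$. For $a\neq0$, Eq.~(\ref{eq:reduced}) shows that $\dot\theta$ does not vanish off the axis, because $\Delta_\theta\ge1>E_0^2$. The complement of the axis is connected, so the sign is constant. Every river therefore satisfies
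\begin{equation}
E=E_0,\qquad L=0,\qquad\dot r=E_0(r^2+a^2)\,b(r),\qquad\dot\theta=\varepsilon a\sin\theta\sqrt{\Delta_\theta-E_0^2}\,,
\label{eq:rivervel}
\end{equation}
with a single constant $\varepsilon=\pm1$. Equivalently, $\mathbf u=-\nabla T$, where
\begin{equation}
T=E_0t-E_0\int\frac{(r^2+a^2)\,b}{\Delta}\,dr-\varepsilon a\int\frac{\sqrt{\Delta_\theta-E_0^2}}{\Delta_\theta}\sin\theta\,d\theta .
\label{eq:T}
\end{equation}
This is the Hamilton--Jacobi function of Refs.~\cite{Charmousis,Takahashi}.

Conversely, $T$ is smooth on $D$, since the last integral is an analytic function of $\cos\theta$. Its gradient is a unit timelike vector, so the integral curves of $-\nabla T$ are geodesics. Towards the past they approach $r_0$, and hence they remain in $D$ for an infinite proper time. Both signs of $\varepsilon$ thus give rivers. These coincide for $a=0$, and for $a\ne0$ they are distinct mirror images. This proves part (i) of the theorem.

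The picture which emerges for $a\ne0$ is rather unexpected. Take $\varepsilon a>0$. Apart from those on the southern half of the axis, all streamlines tend in the past to a single particle, which hovers at $r=r_0$ above the north pole. Space spreads out from there and drifts southwards, while the surface $r=r_0$ acts as a watershed between the two horizons. One might try to restore the symmetry by using one river in the north and the other in the south. The orthonormal $\theta$ component of the four-velocity would then jump by $2|a|\sqrt{1-E_0^2}/r$ at the equator. The theorem shows that no time dependence or vorticity can yield a symmetric river.

\subsection{The physical velocity field and the regions beyond the horizons\label{subsec:phys}}

The natural counterparts of the stationary observers of Ref.~\cite{Braeck} are the observers who move along $(r^2+a^2)\partial_t+a\Xi\,\partial_\phi$. They exist throughout $D$, and their orthonormal basis is the one displayed by the four squares in Eq.~(\ref{eq:metric}). In this basis $u^{\hat t}=P/(\rho\sqrt\Delta)$, and the three-velocity of the river is
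\begin{equation}
v^{\hat r}=b(r),\qquad
v^{\hat\theta}=\frac{\varepsilon a\sin\theta}{E_0(r^2+a^2)}\sqrt{\frac{\Delta(\Delta_\theta-E_0^2)}{\Delta_\theta}},\qquad
v^{\hat\phi}=-\frac{a\sin\theta}{r^2+a^2}\sqrt{\frac{\Delta}{\Delta_\theta}}\,.
\end{equation}
Hence $1-v^2=\rho^2(1-b^2)/(r^2+a^2)$. The speed is below that of light in $D$ and tends to it at both horizons, where $b(r_+)=-1$ and $b(r_c)=1$. Because $L=0$, the angular velocity of the river is the inertial dragging rate $-g_{t\phi}/g_{\phi\phi}$.

To pass through the horizons we introduce coordinates of Doran's type~\cite{Doran},
\begin{equation}
d\bar t=dt-\frac{(r^2+a^2)b}{\Delta}dr,\qquad d\bar\phi=d\phi-\frac{\Xi ab}{\Delta}dr .
\end{equation}
With $\omega=d\bar t-a\sin^2\theta\,d\bar\phi/\Xi$ and $N^2=E_0^2(r^2+a^2)/\rho^2$ we have $\Delta/\rho^2=N^2(1-b^2)$, and the line element becomes
\begin{equation}
ds^2=-N^2\omega^2+\left(\frac{dr}{N}-Nb\,\omega\right)^2+\frac{\rho^2}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\left(a\,d\bar t-\frac{r^2+a^2}{\Xi}d\bar\phi\right)^2 .
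\label{eq:doran}
\end{equation}
This metric and the function $T$ are analytic from the inner horizon (or from $r=0$, if there is none) out to infinity. The river thus crosses both future horizons smoothly, although we did not require this.

Since $\omega(\mathbf u)=1/E_0>0$, the form $\omega$ is positive on every future-directed causal vector $\mathbf k$. Equation~(\ref{eq:doran}) then gives
\begin{equation}
b-1\le\frac{dr(\mathbf k)}{N^2\,\omega(\mathbf k)}\le b+1,
\label{eq:cone}
\end{equation}
with strict inequalities for material particles. A signal can therefore add at most the speed of light to the radial velocity $b$ of the river. Between the inner and outer black hole horizons $b<-1$, and everything is carried inwards. Beyond the cosmological horizon $b>1$, and everything is carried outwards.

Equation~(\ref{eq:cone}) also clarifies our requirement of an infinite past. Consider a steady, locally Lipschitz flow of free particles in $D$ which extends continuously to both future horizons. Near the horizons it must be directed towards them. Its streamlines consequently stay away from them in the past, and the flow is a river. In particular, let $\varphi$ be a $C^2$ solution of $(\nabla\varphi)^2=-1$ with constant $\partial_t\varphi$, whose gradient is continuous at both future horizons. Then $\varphi=\pm T+\mathrm{const}$, so the separability assumed in Refs.~\cite{Charmousis,Takahashi} is automatic for these fields. On the other hand, the requirement cannot simply be dropped, since the time reverse of a river is also a smooth flow of free particles in $D$.

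Finally we consider two limits. For $a=q=0$ we have $r_0=(M/\lambda)^{1/3}$ and $E_0^2=1-3(\lambda M^2)^{1/3}$. As $M\to0$ at fixed $r$, this gives $b\to\sqrt\lambda\,r$, which is the de Sitter river of Ref.~\cite{Braeck}. If instead $\lambda\to0$ with $M^2>a^2+q^2$ fixed, then $V\to1-m/(r^2+a^2)$, whose supremum for $r>r_+$ is $1$ and is approached only at infinity. Hence $E_0\to1$, $r_0\to\infty$, $\dot\theta\to0$ and
\begin{equation}
b\to-\sqrt{\frac{2Mr-q^2}{r^2+a^2}}\,.
\label{eq:HL}
\end{equation}
Both rivers thus tend to the river of Hamilton and Lisle~\cite{Hamilton}. For $a=q=0$ this is the Schwarzschild river $-\sqrt{2M/r}$ of Ref.~\cite{Braeck}.

\section{The absence of a river in the Kerr--Newman--anti-de Sitter spacetime\label{sec:AdS}}

Let $\lambda<0$, and suppose that a river exists. By (P1) the set $U$ is open and not empty, and by (P3) it contains a streamline which is not oscillating. For this streamline $F$ has the form (\ref{eq:factor}). The inequality $F(r_s^2)<0$ now gives $w_3<r_s^2$. From Eq.~(\ref{eq:link}),
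\begin{equation}
h(r)\equiv\frac{R(r)}{r^2+K}=\lambda\,(r^2-w_3)f(r^2)+2Mr-q^2,
\end{equation}
where
\begin{equation}
f(w)=\frac{(w-w_1)(w-w_2)}{w+K}=w-K-w_1-w_2+\frac{(K+w_1)(K+w_2)}{w+K}.
\end{equation}
Since $0\le K+w_i\le K$, we have $f>0$, $f'>0$ and $f''\ge0$ for $w>0$. The function $(w-w_3)f(w)$ therefore has positive first and second derivatives at $w=r_s^2$. It follows that $(r^2-w_3)f(r^2)$ has a positive second derivative at $r_s$, and so $h''(r_s)<0$.

However, (P1) says that $h(r_s)=h'(r_s)=0$ and that $h$ is positive on one side of $r_s$. This requires $h''(r_s)\ge0$. The contradiction proves part (ii). The obstruction found earlier for radial and for separable flows~\cite{Lin,Faraoni,Takahashi} thus persists for rivers with arbitrary vorticity and time dependence.

\section{The rivers of space in the Kerr--Newman spacetime\label{sec:flat}}

For $\lambda=0$ a streamline may come from infinity, and (P1) fails. We shall use this freedom to construct rivers in which all particles have $E=1$.

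Let $\alpha\in T^*_nS^2$ be the momentum of a particle at the point $n$ of the sphere, and let $|\alpha|$ be its norm in the round metric. For $E=1$, Eqs.~(\ref{eq:K}) and (\ref{eq:R}) give
\begin{equation}
K=|\alpha|^2-2aL+a^2,\qquad R=m(r)(r^2+a^2)+a^2L^2-2aL\,m(r)-\Delta|\alpha|^2 ,
\end{equation}
where $|L|\le|\alpha|$. By Eq.~(\ref{eq:mpos}), for small $|\alpha|$ we have $P>0$, and $R/r^3$ is bounded below by a positive constant on $r\ge r_+$. The particle then falls all the way from infinity to the horizon. This takes an infinite proper time, but the parameter elapsed on arrival at radius $r$,
\begin{equation}
\sigma(r,\alpha)=\int_r^\infty\frac{dr}{\sqrt R},
\end{equation}
is bounded.

We may therefore prescribe $n$ and $\alpha$ at infinity. The Hamiltonian $K/2$ generates motion along a great circle combined with a uniform rotation about the axis at the rate $-a$. Adding the rotation $\phi_r$, we find that the angular position at radius $r$ is obtained by rotating the point $\exp_n(\sigma(r,\alpha)\alpha)$ about the axis through the angle
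\begin{equation}
\chi(r,\alpha)=\int_r^\infty\left(\frac{aP}{\Delta}-a\right)\frac{dr}{\sqrt R}.
\end{equation}
Here covectors are identified with vectors by the round metric.

At large $r$ the integrand of $\chi$ is $O(r^{-5/2})$ and that of $\sigma$ is $O(r^{-3/2})$. The same bounds hold for their derivatives with respect to $(n,\alpha)$. Near $r_+$ we have $P/\sqrt R=1+O(\Delta)$, so the integrand of $\chi$ is $a/\Delta$ plus a smooth function. The singular term does not depend on $(n,\alpha)$. Consequently $\sigma(r,\alpha)$ and $\chi(r,\alpha)-\chi(r,0)$ are bounded, together with their first two derivatives with respect to $(n,\alpha)$, uniformly for $r>r_+$.

Let $\Psi_r(n,\alpha)$ be the angular position at radius $r$, rotated back through the common angle $\chi(r,0)$. Then $\Psi_r(n,0)=n$, and the first two derivatives of $\Psi_r$ are bounded uniformly in $r$. If $\alpha(n)$ is a smooth one-form, the map
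\begin{equation}
n\mapsto\Psi_r(n,\alpha(n))
\end{equation}
differs from the identity in the $C^1$ norm by at most a constant times $\|\alpha\|_{C^1}$. When this norm is small enough, the map is a diffeomorphism of the sphere for every $r>r_+$.

Label each of these geodesics and its time translates by $n$ and by the time $t_0$ at which it passes $r=2r_+$. The map from $(t_0,r,n)$ to $D$ is then a diffeomorphism, and the tangent vectors form a smooth steady river. Its Lorentz factor relative to static observers is $1/\sqrt{-g_{tt}}$, which tends to $1$ at infinity. The one-form is recovered from the river as the limiting momentum on the sphere, so different one-forms give different rivers. This proves part (iii).

The choice $\alpha=0$ gives Doran's flow. Even for a Schwarzschild black hole, then, a vanishing velocity at infinity does not single out the usual river. A particle can carry angular momentum although its velocity tends to zero.

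\section{Conclusion}

We have determined how much freedom there is in representing space outside a non-extremal Kerr--Newman--(anti-)de Sitter black hole by free particles which have always been there and whose world lines never cross. The answer depends on the sign of the cosmological constant.

For $\Lambda>0$ no initial conditions need to be specified. The geometry fixes the energy, the angular momentum and the Carter constant of every particle, and it forces the flow to be steady, axisymmetric and irrotational. The river divides at the radius $r_0$ and reaches the speed of light at both horizons. If the black hole rotates, one choice remains, namely whether space wells up above the north pole or above the south pole.

For $\Lambda<0$ there is no such description of space, and for $\Lambda=0$ there are infinitely many. Among the latter, the familiar river of Refs.~\cite{Hamilton,Braeck} is distinguished by Eq.~(\ref{eq:HL}). It is the only one which is a limit of rivers with a positive cosmological constant.

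The proof uses the simplicity of the zeros of $\Delta$ at the horizons and the Lipschitz continuity of the velocity field. We have not treated extremal black holes or flows which are merely continuous.

\appendix

\section{Laurent series with logarithms\label{appendix}}

We verify the two properties of the class $\mathcal C$ of functions (\ref{eq:class}) that were used in Sec.~\ref{subsec:focus}.

A convergent Laurent series $f$ with finitely many negative powers can be written $f=c/s+e'(s)$, where $c$ is a constant and $e$ is a series of the same kind. For $k=0$ this gives $\int f\,ds=c\ln s+e$, up to a constant. For $k\ge1$, integration by parts gives
\begin{equation}
\int f\,(\ln s)^k\,ds=\frac{c\,(\ln s)^{k+1}}{k+1}+e\,(\ln s)^k-k\int\frac{e}{s}\,(\ln s)^{k-1}\,ds .
\end{equation}
By induction on $k$, every primitive of a member of $\mathcal C$ belongs to $\mathcal C$.

Next, suppose that the series $f_k$ in (\ref{eq:class}) are not all zero. Let $s^l$ be the lowest power which occurs in any of them. Let $k$ be the largest index for which this power occurs in $f_k$, and let $c\ne0$ be its coefficient. As $s\to0$, the function equals $c\,s^l(\ln s)^k[1+o(1)]$. It therefore has a constant sign for small $s>0$.

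\end{document}
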